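\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\len}{len}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vac}{|0\rangle}

\begin{document}

\title{Airy structures for Gaiotto vectors from normal ordering}
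\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borot, Bouchard, Chidambaram and Creutzig proved that the Whittaker conditions
on the Gaiotto vector of $\cW^{\mathsf k}(\mathfrak{gl}_r)$ form an Airy
structure at every level. Their argument relies on the generic simplicity of
Verma modules and on the Shapovalov form. We give a direct proof, by a short
induction in which normal ordering is cut at a different place. We then obtain
the associated topological recursion, with a closed formula for its kernel. The
same induction covers type D, and it proves the statements for types B and C,
which were conditional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Under the Alday--Gaiotto--Tachikawa correspondence \cite{AGT}, the instanton
partition function of pure $\mathcal N=2$ gauge theory is the squared norm of a
single vector in a completed Verma module. For the principal $\cW$-algebra of
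$\mathfrak{gl}_r$, this Gaiotto vector satisfies the Whittaker conditions
\begin{equation}\label{eq:whit}
\forall i\in[r],\quad\forall m>0,\qquad
\sW^i_m|\mathfrak G\rangle=\Lambda^r\delta_{i,r}\delta_{m,1}|\mathfrak G\rangle .
\end{equation}
This was predicted in \cite{Gai,KMST} and established in \cite{SV,MO,BFN}.
Borot, Bouchard, Chidambaram and Creutzig \cite[Theorem 4.1]{BBCC} found that,
in the free field representation, the conditions \eqref{eq:whit} form an Airy
structure in the sense of \cite{KS,BBCCN}. The Gaiotto vector is therefore
computed by a topological recursion. Their work has since been continued to
finite $\Lambda$ \cite{BCU} and to $b$-Hurwitz numbers \cite{CDO}.

The difficult point is that a constant may be subtracted from $\sW^r_1$ although
the commutation relations are non-linear. For this, the commutator of two
positive modes has to be $\hbar$ times a left combination of positive modes
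\emph{other than} $\sW^r_1$. In \cite[Section 3]{BBCC} this property is reached
indirectly. Arakawa's theorems on Drinfeld--Sokolov reduction \cite{Ara} show
that generic Verma modules are simple. Inverting the Shapovalov form then
produces a Whittaker vector for each generic highest weight. The property is
deduced by letting commutators act on all these vectors, while the factor
$\hbar$ comes from an involution of the vertex algebra.

\subsection{Main results and outline}

We prove the theorem of \cite{BBCC}, for all ranks, levels and pairwise distinct
Coulomb parameters, without any of these steps. The only fact about the
$\cW$-algebra that we use is the one needed to state the theorem, namely that
the Miura fields generate it.

The idea is that a positive mode $\sW^i_m$ differs from $\sW^r_1$ exactly when
$rm>i$, and that this inequality is linear in $(i,m)$. If the sums of the
indices in a product of modes satisfy it, then so do the indices of one of the
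factors, and that factor can be moved to the right. The commutator
$[\sW^i_m,\sW^j_n]$ is made of products with upper indices adding up to at most
$i+j-2$ and lower indices adding up to $m+n\geq2$. Such products always satisfy
the inequality.

Section~\ref{S2} collects definitions and standard formulas. In Section~\ref{S3}
we turn the idea into an induction (Proposition~\ref{prop:key}). In
Section~\ref{S4} we deduce the main result (Theorem~\ref{thm:A}) and identify
the partition function with the Gaiotto vector (Corollary~\ref{cor:G}).

The last two sections are applications, and the main proof does not depend on
them. In Section~\ref{S5} we derive the topological recursion at arbitrary level
(Theorem~\ref{thm:TR}), the kernel being given by one residue computation. In
Section~\ref{S6} we treat types B, C and D together (Corollary~\ref{cor:BCD}).
The results of \cite{BBCC} for types B and C depended on Conjectures 6.1 and 7.2
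of that article, and they now hold unconditionally.

\subsection{Notational conventions}

We write $[r]=\{1,\ldots,r\}$, and $\mathbf L\vdash A$ means that $\mathbf L$ is
a partition of the set $A$. As in \cite{BBCC}, sans-serif letters denote modes
rescaled by powers of $\hbar$. Numbered references to \cite{BBCC} follow its
arXiv version. Vectors in a vertex algebra are always taken homogeneous for the
conformal weight.

\subsection*{Related work}

Left ideals defined by an inequality between mode index and conformal weight are
not new. They underlie Raskin's generalized vacuum modules \cite{Ras}, and
Dhillon and Raskin \cite[Section 4]{DR} study them for rational slopes and
describe topological generators. Proposition~\ref{prop:key} is an elementary
statement of this kind which also controls the powers of $\hbar$. We do not use
their results. For the ideal of all non-negative modes, see
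\cite[Proposition 3.14]{BBCCN}.

The filtration in Section~\ref{S3} is that of Li \cite{Li}, and its description
by free fields should be regarded as known, compare \cite[Appendix B]{BFN}.
Obtaining the factor $\hbar$ from a filtration is the viewpoint of
\cite{BCJ,BBKN}. Our check of the degree condition is essentially that of
\cite{BBCC}. Whittaker modules for $\cW^{\mathsf k}(\mathfrak{sl}_3)$ have
recently been constructed by free fields in \cite{AY}, where the Gaiotto case is
left for future work.

\section{Preliminaries}\label{S2}

\subsection{Airy structures}

Let $R=\C[\![\hbar^{1/2}]\!]$ and take variables $x^a_m$ with $a\in[r]$ and
$m\in\Z_{>0}$. For $m>0$ put
\[
\sJ^a_m=\hbar\,\partial_{x^a_m},\qquad \sJ^a_{-m}=m\,x^a_m .
\]
These operators and $\hbar^{1/2}$ have \emph{degree} $1$. Let $\cD$ be the
algebra of formal sums $\sum_\beta f_\beta\,(\hbar\partial)^\beta$ over monomials
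in the derivatives, where each $f_\beta$ is a series in $x$ and $\hbar^{1/2}$
whose homogeneous components are polynomials. This is the usual completion, see
\cite[Section 2]{BCJ}.

\begin{defin}\label{def:airy}
Let $(\sH_k)$ be a family in $\cD$ such that each monomial
$(\hbar\partial)^\beta$ occurs in finitely many of its members. It is an
\emph{Airy structure} if it has the following two properties.
\begin{enumerate}
\item \textbf{Degree condition.} An invertible linear change with complex
coefficients brings the family to the form
$\sJ^a_m+(\text{terms of degree}\geq2)$, with $a\in[r]$ and $m>0$.
\item \textbf{Subalgebra condition.} We have
$[\sH_k,\sH_l]=\hbar\sum_j f^j_{k,l}\sH_j$ for some $f^j_{k,l}\in\cD$, where the
sum may be infinite.
\end{enumerate}
\end{defin}

By \cite[Theorem 2.4.2]{KS}, see also \cite{BBCCN,BCJ}, an Airy structure
annihilates a unique series of the form
\begin{equation}\label{eq:Z}
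\cZ=\exp\Bigg(\sum_{\substack{g\in\frac12\Z_{\geq0},\ n>0\\ 2g-2+n>0}}
\frac{\hbar^{g-1}}{n!}\sum_{I}F_{g,n}[I]\,x_I\Bigg),
\end{equation}
called its \emph{partition function}. Here $I$ runs over lists of $n$ labels
$(a,m)$, and $x_I$ is the product of the corresponding variables.

Give $x^a_m$ \emph{energy} $m$, and let $\cD_m\subset\cD$ consist of the
operators that lower the energy by $m$. These are all the formal $R$-linear
combinations of normally ordered monomials
$\sJ^{a_1}_{m_1}\cdots\sJ^{a_s}_{m_s}$ with $m_l\neq0$ and $\sum_l m_l=m$. They
act faithfully on $R[x]$, and $\cD_m\cD_n\subseteq\cD_{m+n}$. Every infinite sum
of operators in Section~\ref{S3} has the shape
\begin{equation}\label{eq:sum}
\sum_k A_kB_k,\qquad A_k\in\cD_{m-n_k},\quad B_k\in\cD_{n_k},\quad n_k\to+\infty .
\end{equation}
Such a sum defines an element of $\cD_m$. Indeed, the derivatives in any monomial
of $A_kB_k$ have total energy at least $n_k$, so each monomial receives finitely
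many contributions.

\subsection{Formulas for vertex algebras}

For a vector $v$ of conformal weight $\Delta$ we write
$Y(v,z)=\sum_k v_{(k)}z^{-k-1}=\sum_m v_mz^{-m-\Delta}$. The following identities
hold in any module:
\begin{align}
(\partial v)_m&=-(m+\Delta)\,v_m,\label{eq:der}\\
[v_m,w_n]&=\sum_{k\geq0}\binom{m+\Delta-1}{k}(v_{(k)}w)_{m+n},\label{eq:com}\\
(v_{(-1)}w)_m&=\sum_{n\leq s}v_nw_{m-n}+\sum_{n>s}w_{m-n}v_n
-\sum_{k\geq0}\binom{s+\Delta}{k+1}(v_{(k)}w)_m.\label{eq:cut}
\end{align}
The sums over $k$ are finite, and $s$ is an arbitrary integer. The first two
identities are standard \cite{Kac}. For $s=-\Delta$, the third is the definition
of the normally ordered product. Its right-hand side does not depend on $s$, by
\eqref{eq:com} and Pascal's rule.

\subsection{Free fields and \texorpdfstring{$\cW$}{W}-generators}\label{S23}

Let $\cH$ be the Heisenberg vertex algebra generated by currents
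$J^1,\ldots,J^r$ with $[J^a_m,J^b_n]=m\,\delta_{a,b}\delta_{m+n,0}$. As a vector
space, it is the polynomial ring in the $\partial^kJ^a$. The \emph{length}
$\len v$ of $v\in\cH$ is its degree as a polynomial, with $\len0=-\infty$, and
its \emph{symbol} is its component of top degree.

By Wick's theorem, the symbol of $v_{(-1)}w$ is the product of the symbols of $v$
and $w$. For $k\geq0$, each term of $v_{(k)}w$ contains a contraction, so that
\begin{equation}\label{eq:wick}
\len(v_{(k)}w)\leq\len v+\len w-2\qquad(k\geq0).
\end{equation}

Fix $\alpha_0\in\C$. It is related to the level by
$\alpha_0=\kappa^{-1/2}-\kappa^{1/2}$ with $\kappa=\mathsf k+r$. The Miura
transform
\begin{equation}\label{eq:miura}
\big(\alpha_0\partial_z+J^1(z)\big)\cdots\big(\alpha_0\partial_z+J^r(z)\big)
=(\alpha_0\partial_z)^r+\sum_{i=1}^rW^i(z)\,(\alpha_0\partial_z)^{r-i}
\end{equation}
defines vectors $W^i\in\cH$ of conformal weight and length $i$. The symbol of
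$W^i$ is the elementary symmetric polynomial $e_i(J^1,\ldots,J^r)$. These vectors
are the free strong generators of $\cW:=\cW^{\mathsf k}(\mathfrak{gl}_r)$
\cite{FL,AM}. We only use that $\cW$ is a vertex subalgebra of $\cH$ spanned by
the \emph{ordered monomials}
\begin{equation}\label{eq:mono}
(\partial^{k_1}W^{i_1})_{(-1)}\cdots(\partial^{k_t}W^{i_t})_{(-1)}\vac,
\qquad (k_1,i_1)\geq\cdots\geq(k_t,i_t),
\end{equation}
where pairs are compared lexicographically.

Finally, fix $Q=(Q_1,\ldots,Q_r)\in\C^r$ and set
$\sJ^a_0=Q_a-\hbar^{1/2}\alpha_0$. The assignment $J^a_m=\hbar^{-1/2}\sJ^a_m$
makes $\mathcal F=\C(\!(\hbar^{1/2})\!)[x]$ an $\cH$-module, in which
\begin{equation}\label{eq:rees}
\len v\leq p\quad\Longrightarrow\quad\hbar^{p/2}v_m\in\cD_m .
\end{equation}
In particular, $\sW^i_m:=\hbar^{i/2}W^i_m$ belongs to $\cD_m$. These are the
differential operators of \cite[Section 4.2]{BBCC}.

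\section{A left ideal of modes}\label{S3}

In this section we give a numerical criterion for a mode of an element of $\cW$
to be a left combination of the positive modes other than $\sW^r_1$. We first
check that length can be read off from the generators.

\begin{lem}\label{lem:len}
An element of $\cW$ of length at most $p$ is a linear combination of ordered
monomials of length at most $p$.
\end{lem}

\begin{proof}
The symbol of \eqref{eq:mono} is $\prod_l\partial^{k_l}e_{i_l}$. The polynomials
$\partial^ke_i$ are algebraically independent. Indeed, for any $N$, the Jacobian
matrix of $(\partial^ke_i)_{k\leq N}$ with respect to $(\partial^kJ^a)_{k\leq N}$
is block triangular, and every diagonal block is $(\partial e_i/\partial J^a)$,
of determinant $\pm\prod_{a<b}(J^a-J^b)\neq0$. Hence the symbols of distinct
ordered monomials are linearly independent, and the longest monomials in a linear
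combination cannot cancel.
\end{proof}

For $j\in[r]$, the inequality $rn>j$ says that $n>0$ and $(j,n)\neq(r,1)$. Define
\[
\cI_m=\Bigg\{\sum_{(j,n)\,:\ rn>j}f_{j,n}\,\sW^j_n\ \Bigg|\
f_{j,n}\in\cD_{m-n}\Bigg\}\subseteq\cD_m .
\]
This is an $R$-module. Moreover, a sum \eqref{eq:sum} with $B_k\in\cI_{n_k}$ lies
in $\cI_m$. To see this, expand each $B_k$ and collect the coefficient of
$\sW^j_n$, which is again a sum of the shape \eqref{eq:sum}. The rearrangement is
allowed because only the terms with $n\leq E$ and $n_k\leq E$ act non-trivially
on polynomials of energy $E$.

\begin{prop}\label{prop:key}
Let $p\geq0$ be an integer and let $v\in\cW$ have length at most $p$. If $rm>p$,
then $\hbar^{p/2}v_m\in\cI_m$.
\end{prop}

\begin{proof}
We argue by induction on $p$. By Lemma~\ref{lem:len} and the induction
hypothesis, we may assume that $v$ is an ordered monomial of length exactly $p$.
If $p=0$, then $v=\vac$, and $v_m=0$ because $m>0$.

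Otherwise $v=(\partial^kW^i)_{(-1)}w$, where $w\in\cW$ has length $p-i$. Put
$\mathsf w_n=\hbar^{(p-i)/2}w_n$, which lies in $\cD_n$ by \eqref{eq:rees}. By
\eqref{eq:der} we have $(\partial^kW^i)_n=c_nW^i_n$ for some scalars $c_n$.
Formula \eqref{eq:cut} with $s=\lfloor i/r\rfloor$ now gives
\[
\hbar^{p/2}v_m=\sum_{rn\leq i}c_n\,\sW^i_n\,\mathsf w_{m-n}
+\sum_{rn>i}c_n\,\mathsf w_{m-n}\,\sW^i_n+\hbar^{p/2}\sum_l(u^l)_m ,
\]
for finitely many $u^l\in\cW$, of length at most $p-2$ by \eqref{eq:wick}.

In the first sum we have $r(m-n)>p-i$. Thus $\mathsf w_{m-n}\in\cI_{m-n}$ by
induction, and the sum lies in $\cI_m$. The second sum lies in $\cI_m$ by
definition, and the third by induction.
\end{proof}

\section{The Airy structure in type A}\label{S4}

We can now prove the main result, which is \cite[Theorem 4.1]{BBCC}.

\begin{thm}\label{thm:A}
Let $r\geq2$, let $\alpha_0,T\in\C$, and let $Q_1,\ldots,Q_r\in\C$ be pairwise
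distinct. Then the operators
\[
\overline{\sW}{}^i_m=\sW^i_m-\hbar^{r/2}\,T\,\delta_{i,r}\delta_{m,1},
\qquad i\in[r],\quad m\in\Z_{>0},
\]
form an Airy structure.
\end{thm}

Its partition function $\cZ$ has the following meaning.

\begin{cor}\label{cor:G}
As a $\cW$-module, $\mathcal F$ is a Verma module with highest-weight vector $1$.
In its completion by energy, $\cZ$ is the only solution of \eqref{eq:whit} with
$\Lambda^r=\hbar^{r/2}T$ and constant term $1$. It is therefore the Gaiotto
vector of this Verma module.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The finiteness requirement in Definition~\ref{def:airy} holds because
$\sW^i_m\in\cD_m$.

\emph{Subalgebra condition.} Let $m,n>0$. By \eqref{eq:com} and \eqref{eq:wick},
the commutator $[W^i_m,W^j_n]$ is a finite sum of modes $v_{m+n}$ with $v\in\cW$
and $\len v\leq i+j-2$. Since $r(m+n)\geq2r>i+j-2$, Proposition~\ref{prop:key}
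yields
\begin{equation}\label{eq:main}
\big[\overline{\sW}{}^i_m,\overline{\sW}{}^j_n\big]
=\hbar\cdot\hbar^{(i+j-2)/2}\,[W^i_m,W^j_n]\ \in\ \hbar\,\cI_{m+n}.
\end{equation}
The modes used to define $\cI_{m+n}$ are not shifted, so they are members of our
family.

\emph{Degree condition.} For $m\neq0$, every monomial of $\sW^i_m$ contains a
non-zero mode of a current. Terms with an explicit factor $\hbar^{1/2}$ thus have
degree at least $2$. Only the symbol of $W^i$ contributes in degree $1$, and
\begin{equation}\label{eq:lin}
\sW^i_m=\sum_{a=1}^r\frac{\partial e_i}{\partial Q_a}(Q)\,\sJ^a_m
+(\text{terms of degree}\geq2).
\end{equation}
The matrix on the right has determinant $\pm\prod_{a<b}(Q_a-Q_b)\neq0$, and the
shift has degree $r\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:G}]
By \eqref{eq:lin}, for each $m\neq0$ there are linear combinations $\sH^a_m$ of
the $\sW^i_m$ equal to $\sJ^a_m$ up to terms of degree at least $2$. Apply
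ordered products of the $\sH^a_{-m}$, $m>0$, to $1$. The components of lowest
degree of the resulting vectors are, up to non-zero scalars, all the monomials in
$x$. These vectors hence form a basis of $\mathcal F$, and the natural map from
the Verma module is onto. It is bijective, because the Verma module is spanned by
ordered products of negative modes and so is no larger than $\mathcal F$ in each
energy.

The series $\cZ$ solves \eqref{eq:whit} by construction. If there were a second
solution, the component of lowest energy of the difference would be a non-zero
polynomial of positive energy killed by all $\sH^a_m$ with $m>0$. Its component
of lowest degree would then be killed by every $\partial_{x^a_m}$, which is
impossible.
\end{proof}

\section{Topological recursion in type A}\label{S5}

Set $\alpha=\hbar^{1/2}\alpha_0$. To write a recursion that is exact in $\alpha$,
one has to invert the part of the constraints that is linear in the non-zero
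modes of the currents. In \cite[Section 5.3]{BBCC} this is done by solving a
differential equation and then a triangular system. Here we write down the
inverse directly. The hypotheses of Theorem~\ref{thm:A} remain in force.

\subsection{The recursion kernel}

Put $q_a=Q_a-(r-a+1)\alpha$. For $\mu\in\Z^r$, let
$|\mu|=\mu_1+\cdots+\mu_r$ and $A(\mu)=\{a\mid\mu_a\neq0\}$, and define
\[
\sJ_\mu=\prod_{a\in A(\mu)}\sJ^a_{\mu_a},\qquad
\phi_\mu(u)=\prod_{b\notin A(\mu)}\big(u+q_b-\alpha(\mu_{b+1}+\cdots+\mu_r)\big).
\]
Multiply \eqref{eq:miura} by $\hbar^{r/2}$, apply it to $z^{u/\alpha}$, and take
the coefficient of $z^{u/\alpha-r-m}$. For $m>0$ the result is
\begin{equation}\label{eq:Wu}
\sum_{i=1}^r\sW^i_m\prod_{j=0}^{r-i-1}(u-j\alpha)
=\sum_{|\mu|=m}\phi_\mu(u)\,\sJ_\mu .
\end{equation}
This identity is polynomial in $\alpha$, so it also holds for $\alpha=0$. A
related expansion in lattice paths is used in \cite{CDO}.

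For $m>0$ and $1\leq c\leq b\leq r$, and for a polynomial $f$, we set
\[
k^{c,b}_m=\frac{-m\alpha}
{\prod_{d\leq c}(q_d-q_b-m\alpha)\,\prod_{d\geq c,\,d\neq b}(q_d-q_b)},
\qquad K^c_m[f]=\sum_{b\geq c}k^{c,b}_m\,f(-q_b).
\]
When $b=c$, the numerator cancels against the factor $d=c$. Hence
$k^{c,b}_m\in\C[\![\alpha]\!]$.

\begin{lem}\label{lem:dual}
If $A(\mu)=\{a\}$ and $\mu_a=m>0$, then $K^c_m[\phi_\mu]=\delta_{a,c}$.
\end{lem}

\begin{proof}
This is an identity of rational functions, so we may take $\alpha$ and $q$
generic. With $D(u)=\prod_{d\leq c}(u+q_d-m\alpha)\prod_{d\geq c}(u+q_d)$ we have
\[
K^c_m[f]=-m\alpha\sum_{b\geq c}\Res_{u=-q_b}\frac{f(u)\,\dd u}{D(u)},\qquad
\phi_\mu(u)=\prod_{d<a}(u+q_d-m\alpha)\prod_{d>a}(u+q_d).
\]
If $a<c$, then $\phi_\mu/D$ is regular at every $-q_b$ with $b\geq c$. If $a>c$,
it has no poles other than these points and is $O(u^{-2})$ at infinity, so its
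residues add up to zero. If $a=c$, it equals $(u+q_c-m\alpha)^{-1}(u+q_c)^{-1}$,
whose residue at $-q_c$ is $-1/(m\alpha)$.
\end{proof}

\subsection{The recursion}

Given tensors $F^\alpha_{g,n}$ and a list $I$ of labels, define
\[
\Omega_g(\mu;I)=\sum_{\mathbf L\vdash A(\mu)}\
\sum_{\substack{\sqcup_{L}I_L=I\\ |A(\mu)|+\sum_L(g_L-1)=g}}\
\prod_{L\in\mathbf L}F^\alpha_{g_L,|L|+|I_L|}\big[(a,\mu_a)_{a\in L},I_L\big].
\]
By convention $F^\alpha_{0,2}[(a,-k),(a,k)]=k$ for $k>0$. All other coefficients
with a negative index, or with $2g-2+n\leq0$, are zero.

\begin{thm}\label{thm:TR}
Regard $\alpha$ as an independent formal variable. The formula
\begin{equation}\label{eq:TR}
F^\alpha_{g,n+1}[(c,m),I]
=\delta_{g,r/2}\,\delta_{n,0}\,\delta_{m,1}\,T\,K^c_1[1]
-\sum_{\substack{|\mu|=m\\ |A(\mu)|\geq2}}K^c_m[\phi_\mu]\,\Omega_g(\mu;I)
\end{equation}
recursively defines symmetric tensors with entries in $\C[\![\alpha]\!]$.
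Inserting them in \eqref{eq:Z} and setting $\alpha=\hbar^{1/2}\alpha_0$ gives the
partition function of Theorem~\ref{thm:A}.
\end{thm}

\begin{proof}
In a non-zero term of $\Omega_g(\mu;I)$, the numbers $2g_L-2+|L|+|I_L|$ are
non-negative, and their sum is $2g+n-|A(\mu)|<2g-2+(n+1)$. Each negative entry of
$\mu$ is opposite to an index in $I$, so the sum over $\mu$ is finite. Thus
\eqref{eq:TR} is a recursion.

Let \eqref{eq:Wu} act on $\cZ$. The left-hand side gives
$\delta_{m,1}\hbar^{r/2}T\cZ$. Applying $K^c_m$ and Lemma~\ref{lem:dual}, we find
\[
\cZ^{-1}\sJ^c_m\cZ=\delta_{m,1}\hbar^{r/2}\,T\,K^c_1[1]
-\sum_{\substack{|\mu|=m\\ |A(\mu)|\geq2}}K^c_m[\phi_\mu]\,\cZ^{-1}\sJ_\mu\cZ .
\]
Differentiate with respect to the variables in $I$ and set $x=0$. The factors of
$\sJ_\mu$ commute, and the convention on $F^\alpha_{0,2}$ accounts for those that
act by multiplication. By the Leibniz rule, the Taylor coefficients of $\log\cZ$
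therefore satisfy the equations obtained by multiplying \eqref{eq:TR} by
$\hbar^g$ and summing over $g$.

By the count above and induction on the degree, these summed equations have only
one solution with $2g-2+n>0$, even among non-symmetric tensors. The series
$\sum_g\hbar^{g-1}F^\alpha_{g,n}$ at $\alpha=\hbar^{1/2}\alpha_0$ are such a
solution, so they are the Taylor coefficients of $\log\cZ$. They are thus
symmetric for every $\alpha_0$, which forces each $F^\alpha_{g,n}$ to be
symmetric.
\end{proof}

To pass to the spectral curve, take $r$ formal disks with points $z=(a,\zeta)$.
For $z_l=(a_l,\zeta_l)$, sum over the lists $I=((a_l,m_l))_{l\in[n]}$ with these
first entries, and write $\xi_I=\prod_l\zeta_l^{-m_l-1}\dd\zeta_l$. Define
\begin{align*}
\omega_{g,n}(z_1,\ldots,z_n)&=\sum_IF^\alpha_{g,n}[I]\,\xi_I,\\
\mathcal E_{g,n}\big((b,\zeta);z_1,\ldots,z_n\big)
&=\sum_I\sum_{|A(\mu)|\geq2}\phi_\mu(-q_b)\,\Omega_g(\mu;I)\,
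\frac{(\dd\zeta)^r}{\zeta^{r+|\mu|}}\,\xi_I,\\
K^\alpha\big((c,\zeta_0),(b,\zeta)\big)
&=-\frac{\dd\zeta_0}{(\dd\zeta)^{r-1}}\sum_{m>0}k^{c,b}_m\,
\frac{\zeta^{m+r-1}}{\zeta_0^{m+1}} .
\end{align*}
Comparing coefficients, \eqref{eq:TR} says that for $z_0=(c,\zeta_0)$
\begin{multline}\label{eq:res}
\omega_{g,n+1}(z_0,\ldots,z_n)=\sum_{b\geq c}\Res_{\zeta=0}
K^\alpha\big(z_0,(b,\zeta)\big)\,\mathcal E_{g,n}\big((b,\zeta);z_1,\ldots,z_n\big)\\
+\delta_{g,r/2}\,\delta_{n,0}\,T\,K^c_1[1]\,\frac{\dd\zeta_0}{\zeta_0^2}.
\end{multline}

\begin{rem}
The function $\Psi$ of \cite[Section 5.3]{BBCC} is $\zeta^{-q_b/\alpha}$ on the
$b$-th disk, so $\mathcal E_{g,n}$ is the expression
$\sum_{i\geq2}\widehat{\mathcal Q}^{(i)}\Omega'^{\alpha}_{g,i,n}$ of that
article. At $\alpha=0$ we have
$k^{c,b}_m=\delta_{b,c}\prod_{d\neq c}(Q_d-Q_c)^{-1}$, and \eqref{eq:res} is
\cite[Theorem 5.10]{BBCC}. For general $\alpha$ it is their non-commutative
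recursion, with one correction: the coefficient $K^c_1[1]$ is printed there with
its value at $\alpha=0$. It does depend on $\alpha$. For $r=2$, solving the two
constraints in energy $1$ by hand gives $K^2_1[1]=(Q_1-Q_2-2\alpha)^{-1}$. A
triangular formula for the energy $1$ component was proposed in
\cite[Section 4.3.1]{KMST}.
\end{rem}

\section{The Airy structures in types B, C and D}\label{S6}

The proof of Theorem~\ref{thm:A} makes little use of the Miura transform. We now
state what it gives in general, allowing the twisted modules that \cite{KMST}
attach to types B and C.

\subsection{A general statement}

Let $\cH$ have rank $\ell$, and let $\sigma$ be an automorphism acting by a sign
on each orthonormal current $J^a$. In the $\sigma$-twisted Fock module, the modes
of a $\sigma$-eigenvector are indexed by $\Z$ if it is even and by $\Z+\frac12$
if it is odd. Define the $\sJ^a_m$ for $m\neq0$, and then $\cD$ and $\cD_m$, as
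before with these index sets. Put $\sJ^a_0=Q_a$ for even $J^a$, and $Q_a=0$ for
odd $J^a$.

Suppose that $W^1,\ldots,W^\ell\in\cH$ are $\sigma$-eigenvectors whose ordered
monomials span a vertex subalgebra. Suppose also that $W^i$ has conformal weight
$\Delta_i>0$, and that its symbol is a polynomial $P_i(J^1,\ldots,J^\ell)$ of
degree $\Delta_i$. Write $\sW^i_m=\hbar^{\Delta_i/2}W^i_m$, and let $h$ be the
maximum of $\Delta_i/m$ over all positive modes $W^i_m$.

\begin{thm}\label{thm:gen}
Assume that the matrix $\big(\partial P_i/\partial Q_a\big)(Q)$ is invertible.
Let $T_{i,m}\in\hbar R$ vanish unless $hm=\Delta_i$. Then the operators
$\sW^i_m-T_{i,m}$ with $m>0$ form an Airy structure.
\end{thm}

\begin{proof}
We use two standard facts about twisted modules. First,
\eqref{eq:der}--\eqref{eq:cut} hold for $\sigma$-eigenvectors, with $s$ in the
index set of $v$. The last two are instances of the twisted Borcherds identity
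\cite{BK}. Second, the twisted field of a monomial in the currents is their
normally ordered product, plus terms in which pairs of currents are replaced by
scalar multiples of powers of $z$ \cite[Chapter 9]{FLM}. Hence \eqref{eq:rees}
remains true, and the extra terms carry a factor $\hbar$.

Lemma~\ref{lem:len} holds with $P_i$ in place of $e_i$, since their Jacobian
determinant is not identically zero. Define $\cI_m$ using the modes $\sW^j_n$
with $hn>\Delta_j$. The proof of Proposition~\ref{prop:key}, with $s$ the largest
index of $W^i$ such that $hs\leq\Delta_i$, shows that $\hbar^{p/2}v_m\in\cI_m$
whenever $v$ is a $\sigma$-eigenvector in the subalgebra and $\len v\leq p<hm$.
For two positive modes $W^i_m$ and $W^j_n$ we have
$h(m+n)\geq\Delta_i+\Delta_j$. So \eqref{eq:main} holds, and the subalgebra
condition follows.

Formula \eqref{eq:lin} holds with $P_i$ in place of $e_i$, the sum being over the
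currents with the same parity as $W^i$. As $Q$ is fixed by $\sigma$, the
derivatives of $P_i$ in the remaining directions vanish at $Q$. The Jacobian
matrix thus splits into an even and an odd block. Both are invertible, which is
the degree condition.
\end{proof}

\subsection{The three families}

Let $r\geq2$. We take the self-dual level and the generators of
\cite[Sections 6 and 7]{BBCC}. For $\mathfrak{gl}_{2r}$ they are the $W^i$ of
Section~\ref{S23} with $\alpha_0=0$. For $\mathfrak{so}_{2n}$ they are fields
$W^2,W^4,\ldots,W^{2n-2}$, whose symbols are non-zero multiples of the power sums
of these degrees, together with $\widetilde W^n=J^1\cdots J^n$. The twists and
the zero modes of the currents are as follows.
\begin{itemize}
\item Type B: the algebra is that of $\mathfrak{gl}_{2r}$, with
$\sigma(J^a)=-J^{2r+1-a}$. For $a\in[r]$, the zero modes of $J^a$ and
$J^{2r+1-a}$ are $Q_a/2$ and $-Q_a/2$.
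\item Type C: the algebra is that of $\mathfrak{so}_{2r+2}$, and $\sigma$ changes
the sign of $J^{r+1}$ only. The other currents have zero modes $Q_1,\ldots,Q_r$.
\item Type D: the algebra is that of $\mathfrak{so}_{2r}$, with
$\sigma=\mathrm{id}$ and zero modes $Q_1,\ldots,Q_r$.
\end{itemize}

\begin{cor}\label{cor:BCD}
Let $T\in\C$, and let $Q_1,\ldots,Q_r\in\C^*$ have pairwise distinct squares. In
types B, C and D respectively, the positive modes form an Airy structure after
the single shift
\[
\sW^{2r-1}_{1/2}-\hbar^{r-1/2}\,T,\qquad
\widetilde{\sW}{}^{r+1}_{1/2}-\hbar^{(r+1)/2}\,T,\qquad
\sW^{2r-2}_1-\hbar^{r-1}\,T .
\]
\end{cor}

\begin{proof}
In type B, pass to an orthonormal eigenbasis of currents, and note that
$\sigma(W^i)=(-1)^iW^i$. In type C, the only odd generator is
$\widetilde W^{r+1}$. The three values of $h$ are therefore $4r-2$, $2r+2$ and
$2r-2$. In each case $h$ is attained by the shifted mode, and the shift lies in
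$\hbar R$.

Up to a non-zero constant, the Jacobian determinant is $\prod_{a<b}(y_a-y_b)$ for
$\mathfrak{gl}_{2r}$ and $\prod_{a<b}(y_a^2-y_b^2)$ for $\mathfrak{so}_{2n}$. We
evaluate it at $y=\frac12(Q_1,\ldots,Q_r,-Q_r,\ldots,-Q_1)$, at
$y=(Q_1,\ldots,Q_r,0)$ and at $y=(Q_1,\ldots,Q_r)$ respectively. It does not
vanish there, so Theorem~\ref{thm:gen} applies.
\end{proof}

\begin{rem}
These are Theorems 6.2, 7.3 and 7.1 of \cite{BBCC}. The inclusion \eqref{eq:main}
in types B and C is the content of their Conjectures 6.1 and 7.2 for the
differential operators, which is the form in which those conjectures are used.
\end{rem}

\end{document}
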